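\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gram}{\operatorname{Gram}}
\renewcommand{\refname}{References:}

\begin{document}

\title{Spacetime Coarse Grainings Are Universal\\ in Generalized Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Which alternatives of Hamiltonian quantum mechanics can be described by partitions of Feynman paths? Positions can, and momenta can be approached through times of flight. This paper answers the reverse question: Is there any alternative that a partition of paths cannot describe? For a wide class of particles and fields there is none, to any desired accuracy. The paths need only be examined during an arbitrarily short time, and the probabilities of a decoherent set can be reproduced exactly.

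Hartle's generalized quantum mechanics puts quantum theory in spacetime form so that it can be applied to gravity \cite{Har05,LesH}. One of its central claims is that the spacetime form is equivalent to the Hamiltonian one when histories are single valued in a time, and is more general otherwise. The established equivalence concerns the alternatives that the two forms share, namely configurations at definite times. The Hamiltonian form also allows arbitrary projections, and for this reason the sum over histories has been regarded as a restriction of it \cite{Har92,Har03}.

The closest earlier result is that of Dowker, Johnston and Sorkin \cite{DJS}. They conjectured that the Hilbert space built from the decoherence functional of a pure state is generically the usual one. They proved this for finite systems and for particles whose propagator satisfies certain conditions, including the free particle and the oscillator. Their theorem says that complex {\it linear combinations} of branch state vectors are dense. It does not say which vectors belong to actual classes of paths. It is also known that path integral measures can have infinite variation \cite{Cam,DJSu}, and that finite quantum systems can be designed to have special decoherence matrices \cite{BN}.

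We shall fix the system and its state, and prove that the class operators {\it themselves} are dense among all bounded operators. We also determine, up to boundary cases, exactly which decoherence matrices occur. A corresponding theorem, with no boundary cases left over, holds for minisuperspace cosmologies with no fixed time.

\medskip

Set $\hbar=1$. The configuration space $X$ is a connected smooth manifold of positive dimension with a smooth volume element, and $\Hs=L^2(X)$. On smooth functions of compact support the Hamiltonian is
\begin{equation}
H(t)=\tfrac12(-i\nabla-A)_a\,G^{ab}\,(-i\nabla-A)_b+V .
\end{equation}
The metric $G^{ab}(x)$ is smooth and nondegenerate, of any signature. The vector potential $A_a(x,t)$ is real and smooth. The potential $V(x,t)$ is real and locally square integrable in $x$, uniformly on bounded time intervals. Evolution is by a strongly continuous unitary propagator $U(t,s)$. All that we use of the Schr\"odinger equation is Duhamel's inequality,
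\begin{equation}
\|U(t,s)\varphi(s)-\varphi(t)\|\le\int_s^t\|(\partial_r+iH(r))\varphi(r)\|\,dr ,
\label{duh}
\end{equation}
for smooth $\varphi$ supported in a fixed compact subset of $X$. When $H$ is independent of time, every self-adjoint extension satisfies (\ref{duh}). Many-particle Coulomb systems, magnetic fields and hard walls are thus included. We write $B(t)=U(t,0)^\dagger BU(t,0)$, and $P_\Delta$ for the projection on a Borel set $\Delta\subset X$.

Let $R=O\times I$ be a spacetime region, with $O\subset X$ open and nonempty and $I$ an open time interval. The three elements of the theory are these:

\begin{enumerate}
\item {\it Fine-grained histories:} The paths $x(t)$ in $X$.

\item {\it Coarse grainings in $R$:} Choose times $t_1<\dots<t_m$ in $I$, and divide $X$ into finitely many Borel cells with $X\setminus O$ inside a single cell. An {\it elementary class} $e$ consists of the paths that lie in specified cells $\Delta_1,\dots,\Delta_m$ at these times. A coarse graining in $R$ groups the elementary classes into classes $c_1,\dots,c_n$. It makes no distinction between positions outside $O$.

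\item {\it Decoherence functional:} The sum of $\exp(iS)$ over a class gives, in the Heisenberg picture, its class operator \cite{LesH}:
\begin{equation}
C_e=P_{\Delta_m}(t_m)\cdots P_{\Delta_1}(t_1),\qquad C_\alpha=\sum_{e\subset c_\alpha}C_e .
\end{equation}
For an initial density matrix $\rho$,
\begin{equation}
D(\alpha',\alpha)=\Tr(C_\alpha\rho\, C_{\alpha'}^\dagger).
\label{D}
\end{equation}
\end{enumerate}
Adding times or subdividing cells does not change $C_\alpha$. Summing over one time after another gives
\begin{equation}
\sum_eC_e=1,\qquad \sum_eC_e^\dagger C_e=1 .
\label{sums}
\end{equation}
We measure the size of an operator by $\|B\|_\rho^2=\Tr(B\rho B^\dagger)$.

\medskip\noindent{\bf Theorem 1.} {\it Assume one of the following:
\begin{description}
\item{(A)} $O=X$.
\item{(B)} $O$ is arbitrary, $H$ is independent of time and bounded below, $G$ is positive definite, and $V$ is locally bounded.
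\end{description}
Let $I$ be any open interval, $\rho$ any density matrix, and $\epsilon>0$. Let $B_1,\dots,B_n$ be any bounded operators with $\sum_\alpha B_\alpha=1$.
\begin{description}
\item{(i)} There is a coarse graining in $R$ with $\|C_\alpha-B_\alpha\|_\rho<\epsilon$ for every $\alpha$.
\item{(ii)} If the matrix $\Tr(B_\alpha\rho B_{\alpha'}^\dagger)$ is positive definite, the coarse graining can also be chosen so that $D(\alpha',\alpha)$ equals this matrix exactly.
\item{(iii)} Every positive definite matrix whose entries sum to one is the decoherence matrix of a coarse graining in $R$.
\end{description}}

Since (\ref{D}) is always positive semidefinite with entries summing to one, (iii) omits only boundary cases.

The proof begins by allowing each path a weight. Complex weights turn out to produce every operator. Interference over a short time then lets us trade them for small positive weights, and those can be rounded to zero or one. In case (B) we may shrink $O$, so we take it to be connected. We also take $n\ge2$.

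\begin{enumerate}

\item {\it Weighted sums over paths.}
For a function $g$ on a set of elementary classes put $C[g]=\sum_eg(e)C_e$. Limits of operators will be taken in the $\sigma$-strong topology, which is defined by all the seminorms $\|\cdot\|_\rho$. In this topology multiplication by a fixed operator on either side is continuous, and strongly convergent sequences converge.

For an open interval $J$, let $\Sp(J)$ be the closure of the set of $C[g]$ with $g$ a complex weight in $O\times J$. Let $\K(J)$ be the closure of those with $0\le g\le1$. Then $\Sp(J)$ is a linear space, and $\K(J)$ is convex and contains $0$. Two further properties are needed.

First, weights at successive times multiply. If $J_1$ precedes $J_2$ and both lie in $J$, taking limits in one factor at a time gives
\begin{equation}
\K(J_2)\,\K(J_1)\subset\K(J),\qquad \Sp(J_2)\,\Sp(J_1)\subset\Sp(J).
\label{prod}
\end{equation}

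Second, weights need not be step functions. Let $g=\sum_l\prod_kf_{lk}(x(t_k))$ be a finite sum, with the $t_k$ in $J$ and the $f_{lk}$ bounded Borel functions that are constant outside $O$. The corresponding sum of time-ordered products lies in $\Sp(J)$, and it lies in $\K(J)$ if $0\le g\le1$. To see this, choose cells on which all the $f_{lk}$ vary little, and replace each point by a fixed point of its cell. This preserves the bounds on $g$ and changes the operator little in norm.

Let $\K_0$ be the set of operators $B$ such that $B(t)\in\K(J)$ for every $J$ and every $t\in J$. Define $\Sp_0$ in the same way. Both sets are closed. Both are also closed under products, because (\ref{prod}) applies to $B'(t')B(t)$ for $t'>t$, and we may let $t'\downarrow t$.

\item {\it Two short-time limits.}
Limits of the following kind are known in quantum control theory \cite{DN,BP}. We prove them in the generality needed here.

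For real $u\in C_c^\infty(O)$ define
\[
Y^a=G^{ab}\partial_bu,\qquad \gamma=Y^a\partial_au,\qquad \beta_r=Y^aA_a(\cdot,r),
\]
and $L=-i(Y^a\partial_a+\frac12\operatorname{div}Y)$. The unitary group $e^{-i\sigma L}$ transports wave functions along the flow of $Y$. On $C_c^\infty(X)$,
\begin{equation}
e^{-i\lambda u}H(r)e^{i\lambda u}=H(r)+\lambda L+\tfrac12\lambda^2\gamma-\lambda\beta_r .
\label{conj}
\end{equation}

The first limit is
\begin{equation}
e^{-iu/\sqrt\tau}\,U(t+\tau,t)\,e^{iu/\sqrt\tau}\longrightarrow e^{-i\gamma/2}
\quad\text{strongly as }\tau\downarrow0 .
\label{lim1}
\end{equation}
Put $\lambda=\tau^{-1/2}$. For $\varphi\in C_c^\infty(X)$, insert $e^{i\lambda u}e^{-i(r-t)\lambda^2\gamma/2}\varphi$ in (\ref{duh}). The term of order $\lambda^2$ in (\ref{conj}) cancels. Since $(r-t)\lambda^2\le1$, the remaining integrand is $O(\lambda)$ and the integral is $O(\sqrt\tau)$. The operators are unitary, so convergence extends to all of $\Hs$.

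The second limit shows that
\begin{equation}
e^{-iL}\in\Sp_0 .
\label{lim2}
\end{equation}
Now put $\lambda=1/\tau$, $m=\lceil\tau^{-2}\rceil$, $\delta=\tau/m$, $t_k=t+k\delta$ and $\theta=\frac12\lambda^2\gamma-\lambda\beta_t$. Consider
\[
Z_\tau=e^{-i\lambda u}\,e^{i\delta\theta}U(t_m,t_{m-1})\cdots e^{i\delta\theta}U(t_1,t_0)\,e^{i\lambda u}.
\]
For $\varphi\in C_c^\infty(X)$ let $b(r)=e^{-i\lambda(r-t)L}\varphi$. For $t\le r\le t+\tau$ these functions are bounded in $C^2$ and supported in one compact set. On $[t_k,t_{k+1}]$ use the trial function $\varphi_k=e^{i\lambda u}Eb$, where $E=e^{-i(r-t_k)\theta}$. By (\ref{conj}),
\[
e^{-i\lambda u}(\partial_r+iH(r))\varphi_k=iH(r)Eb+i\lambda[L,E]b+i\lambda(\beta_t-\beta_r)Eb .
\]
Because $\delta\le\tau^3$, we have $E-1=O(\tau)$ in $C^2$. Also $\beta_t-\beta_r=O(\tau)$. The right side is therefore bounded in norm, uniformly in $\tau$ and $k$.

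The trial functions match, in that $e^{i\delta\theta}\varphi_k(t_{k+1})=\varphi_{k+1}(t_{k+1})$. Adding the errors from (\ref{duh}) gives $\|Z_\tau\varphi-e^{-iL}\varphi\|=O(\tau)$. Finally, $U(t+\tau,0)^\dagger Z_\tau U(t,0)$ is a time-ordered product of functions that equal $1$ outside $O$. Its limit is $(e^{-iL})(t)$, which proves (\ref{lim2}).

\item {\it Complex weights give every operator on $L^2(O)$.}
The closed algebra $\Sp_0$ contains all bounded Borel functions supported in $O$. By (\ref{lim2}) it also contains every $P_Oe^{-i\sigma L}$. These generate a unital $*$-algebra on $L^2(O)$.

An operator in its commutant commutes with all multiplications, so it is multiplication by some $h\in L^\infty(O)$. It also commutes with the flows, so $Y^a\partial_ah=0$ as a distribution for every $u$. Since $G$ is nondegenerate, finitely many such $Y$ form a frame near any point of $O$. Since $O$ is connected, $h$ is constant. Von Neumann's double commutant theorem now shows that $\Sp_0$ contains every $B$ with $B=P_OBP_O$.

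\item {\it Positive weights can amplify.}
We claim that
\begin{equation}
zP_O\in\K_0\quad\text{for every complex }z .
\label{amp}
\end{equation}
The mechanism is the constructive interference familiar from the fractional Talbot effect \cite{BK}. The function
\[
F(w)=\tfrac49(1-\cos w)(2+\cos w)=\tfrac23-\tfrac49\cos w-\tfrac29\cos2w
\]
takes values in $[0,1]$. For a Borel set $\Delta\subset O$ consider the weight
\begin{equation}
g=1_\Delta(x(t))\;F\!\left(\frac{u(x(t+\tau))-u(x(t))}{\sqrt\tau}\right).
\label{weight}
\end{equation}
Expand $F$ in exponentials and apply (\ref{lim1}) to $\pm u$ and $\pm2u$. As $\tau\downarrow0$, the operator of this weight tends to the Heisenberg operator at time $t$ of $\Phi(\gamma/2)P_\Delta$, where
\[
\Phi(y)=\tfrac23-\tfrac49e^{-iy}-\tfrac29e^{-4iy}.
\]
In particular
\begin{equation}
\zeta_\pm\equiv\Phi(\pm2\pi/3)=1\pm\frac{i}{\sqrt3}=\frac2{\sqrt3}\,e^{\pm i\pi/6},
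\end{equation}
and this has modulus {\it greater than one}.

The signature of $G$ is constant. Hence one of the two signs has the property that, at each point of $O$, some $u$ gives $\gamma/2=\pm2\pi/3$. Fix that sign and write $\zeta$ for $\zeta_\pm$. Given $\eta>0$, any compact $K\subset O$ can then be divided into finitely many Borel sets $\Delta$, each with its own $u$, on which $|\Phi(\gamma/2)-\zeta|<\eta$. The corresponding weights (\ref{weight}) have disjoint supports, so their sum lies between $0$ and $1$.

Letting $\tau\downarrow0$, then $\eta\downarrow0$, and then $K\uparrow O$ gives $\zeta P_O\in\K_0$. Thus $\zeta^kP_O\in\K_0$ for all $k\ge1$. The powers $\zeta^k$ go to infinity along twelve equally spaced rays, so their convex hull with $0$ is the whole plane. This proves (\ref{amp}).

\item {\it Positive weights give every operator.}
Take $t<t'$ in $J$, lying in disjoint subintervals $J_1$ and $J_2$. If $g$ is a complex weight on $N$ elementary classes in $O\times J_2$, then
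\[
C[g]\,P_O(t)=\frac1N\sum_eC_e\,\big(Ng(e)P_O(t)\big).
\]
This lies in $\K(J)$ by (\ref{prod}), (\ref{amp}) and convexity. By step 3, $B(t')P_O(t)\in\K(J)$ whenever $B=P_OBP_O$. Letting $t'\downarrow t$ shows that every such $B$ is in $\K_0$. In case (A) we conclude that
\begin{equation}
\K(I)\ \text{consists of all bounded operators on }\Hs .
\label{all}
\end{equation}

Case (B) requires one more fact:
\begin{equation}
\text{if }P_Oe^{-iHt}v=0\text{ for all }t\text{ in an open interval, then }v=0 .
\label{uc}
\end{equation}
Since $H$ is bounded below, $P_Oe^{-iHt}v$ is analytic in the lower half plane and continuous up to the real axis. By Schwarz reflection it vanishes for all $t$. Uniqueness of Fourier transforms of spectral measures then gives $P_Of(H)v=0$ for every bounded Borel $f$.

Choose a constant $\mu$ with $H+\mu\ge0$ and put $w(s)=e^{-s\sqrt{H+\mu}}\,v$. This solves the elliptic equation $\partial_s^2w=(H+\mu)w$ on $X\times(0,\infty)$, so it lies in $H^2_{\rm loc}$. It vanishes on $O\times(0,\infty)$. We now use the unique continuation theorem \cite{UC}. It states that an $H^2_{\rm loc}$ solution of a second-order elliptic equation, with smooth real principal part and locally bounded lower coefficients, vanishes on a connected domain if it vanishes on an open subset. Hence $w=0$, and $s\downarrow0$ gives (\ref{uc}).

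Fix a unit vector $h\in L^2(O)$. Choose successive intervals $J_1,J_2\subset I$ so short and close that $\langle h|e^{-iH(t_2-t_1)}|h\rangle\ne0$ for $t_j\in J_j$. For $f_1,f_2\in L^2(O)$, the product $(|f_2\rangle\langle h|)(t_2)\,(|h\rangle\langle f_1|)(t_1)$ lies in $\K(I)$. It is a nonzero multiple of
\[
|e^{iHt_2}f_2\rangle\langle e^{iHt_1}f_1| .
\]
By scaling $f_2$ and by convexity, $\K(I)$ contains the linear span of these operators. By (\ref{uc}), the vectors $e^{iHt}f$ with $t\in J_j$ and $f\in L^2(O)$ span a dense subspace of $\Hs$. Hence $\K(I)$ contains all operators of finite rank, and (\ref{all}) holds in case (B) as well.

\item {\it From weights to classes.}
Let $0<\eta<1/n$, and apply (\ref{all}) to $B_\alpha/\eta$ for $\alpha<n$. This gives weights, which we may take on a common set of elementary classes, such that
\[
0\le g_\alpha\le\eta,\qquad \|C[g_\alpha]-B_\alpha\|_\rho<\eta .
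\]
We now use randomized rounding \cite{RT}. Assign each $e$ independently to $c_\alpha$ with probability $g_\alpha(e)$ for $\alpha<n$, and otherwise to $c_n$. Cross terms have mean zero, so by (\ref{sums})
\begin{equation}
\mathbb E\,\|C_\alpha-C[g_\alpha]\|_\rho^2=\sum_eg_\alpha(e)\big(1-g_\alpha(e)\big)\|C_e\|_\rho^2\le\eta .
\end{equation}
Some assignment therefore has $\|C_\alpha-B_\alpha\|_\rho\le\eta+\sqrt{n\eta}$ for all $\alpha<n$. Both families of operators sum to $1$, so the error for $\alpha=n$ is at most $n$ times this. Taking $\eta$ small proves (i).

\item {\it Making the decoherence matrix exact.}
Put $\Psi=\rho^{1/2}$, and let $\V$ be the closure of the set of all $B\Psi$ in the Hilbert--Schmidt norm. Then $D$ is the Gram matrix of the branch vectors $C_\alpha\Psi$. By (i), any $n$ vectors in $\V$ with sum $\Psi$ can be approximated by branch vectors. We show that if $a_1,\dots,a_n\in\V$ are linearly independent with sum $\Psi$, the approximation can be made with Gram matrix exactly $\Gram(a)$.

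Choose $t_*\in I$ such that $P=P_O(t_*)$ has $P\Psi\ne0$, using (\ref{uc}) in case (B). We may assume that the $Pa_\alpha$ are independent. Indeed, let $\Psi,\xi_2,\dots,\xi_n$ be an orthonormal basis of the span of the $a_\alpha$. Choose orthonormal $w_2,\dots,w_n$, orthogonal to that span, in the infinite-dimensional space $P\V$. Apply the isometry that fixes $\Psi$ and sends $\xi_j$ to $\xi_j\cos\omega+w_j\sin\omega$, with $\omega>0$ small. It preserves the sum and the Gram matrix. Taking inner products with the $w_j$, and using $P\Psi\neq0$, shows that $P$ is injective on its range.

Let $\mathcal M$ be the real affine space of Hermitian $n\times n$ matrices with entries summing to $\|P\Psi\|^2$, and let $d$ be its dimension. It contains the positive definite matrix $M=\Gram(Pa)$. Every $M'\in\mathcal M$ near $M$ is the Gram matrix of vectors in $P\V$ that are near the $Pa_\alpha$ and sum to $P\Psi$. To construct them, multiply the row of vectors $Pa_\alpha$ on the right by $M^{-1/2}M'^{1/2}$. Their sum now has the correct norm and is close to $P\Psi$, so a unitary of their span near the identity restores it.

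Choose a small simplex in $\mathcal M$ with $M$ in its interior. Let $b^k_\alpha$, for $k=0,\dots,d$, be the vectors just constructed for its vertices. By (i) there are $d+1$ coarse grainings, using only times in $I$ before $t_*$, whose branch vectors $v^k_\alpha$ are as close as we wish to $(1-P)a_\alpha+b^k_\alpha$. The matrices $\Gram(Pv^k)$ lie in $\mathcal M$ and are close to the vertices. The matrix $\Gram(a)-\Gram((1-P)v^0)$ lies in $\mathcal M$ and is close to $M$. For a close enough approximation there are therefore $q_k\ge0$, summing to one, with
\begin{equation}
\Gram(a)=\Gram((1-P)v^0)+\sum_kq_k\Gram(Pv^k).
\label{bary}
\end{equation}

Lyapunov's convexity theorem \cite{Lyap} implies the following. Given finitely many finite complex nonatomic measures on $O$, there is a Borel partition $O_0,\dots,O_d$ in which $O_k$ carries the fraction $q_k$ of each measure. Apply it to all the measures
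\[
\Delta\mapsto\langle v^k_{\alpha'}|P_\Delta(t_*)v^k_\alpha\rangle,\qquad
\Delta\mapsto\|P_\Delta(t_*)(v^k_\alpha-a_\alpha)\|^2 .
\]
Now {\it splice} the coarse grainings. Classify a path by the $k$th one if $x(t_*)\in O_k$, and by the $0$th if $x(t_*)\notin O$. The result is a coarse graining in $R$ with branch vectors
\[
v_\alpha=(1-P)v_\alpha^0+\sum_kP_{O_k}(t_*)v^k_\alpha .
\]
Its Gram matrix is the right side of (\ref{bary}), and
\[
\|v_\alpha-a_\alpha\|^2\le2\max_k\|v_\alpha^k-a_\alpha\|^2 ,
\]
which can be made arbitrarily small.

Taking $a_\alpha=B_\alpha\Psi$ proves (ii). For (iii), write the given matrix as the Gram matrix of $n$ independent vectors. Their sum has norm one, so they can be embedded isometrically in $\V$ with sum $\Psi$. This completes the proof. \hfill$\square$
\end{enumerate}

Theorem 1 and its method apply to a series of situations considered in \cite{Har05}:

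\begin{itemize}

\item {\it Histories of arbitrary projections.} Let the $B_\alpha$ be the chains of projections in any finite decoherent set of Hamiltonian histories. The projections may refer to any observables at any times, inside or outside $I$. There is then a partition of the paths in $R$ that decoheres exactly, has exactly the same probabilities, and has branch vectors arbitrarily close to the given ones. A history of probability zero is represented by the empty class, after its $B_\alpha$ has been added to another one. The multitude of decoherent sets found in the operator formalism \cite{DK} thus reappears among partitions of paths.

\item {\it States and their evolution.} For any pure state $\psi$, the branch vectors $C_\alpha\psi$ are dense in $\Hs$. The history Hilbert space of \cite{DJS}, which is their closed span, is therefore $\Hs$. This proves the conjecture of \cite{DJS} for all the systems considered here, with no genericity assumption. Density also shows that every nonzero matrix element $\langle\chi|C_\alpha|\psi\rangle$, regarded as a function of the class, is unbounded and so has infinite variation.

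The evolution is determined too. Suppose $(U,\psi)$ and $(U',\psi')$ give the same decoherence functional on $X\times I$. Matching their branch vectors defines a unitary $W$ with $W\psi=\psi'$. For $t\in I$, the branch vectors of classes specified before $t$ are dense, and $P_\Delta(t)$ maps them to branch vectors. Hence $WP_\Delta(t)=P'_\Delta(t)W$. So $U'(t,0)WU(t,0)^\dagger$ commutes with every $P_\Delta$ and is a phase $e^{i\vartheta(x,t)}$. During $I$ the two Hamiltonian theories differ only by this gauge transformation.

\item {\it Final conditions and closed timelike curves.} In time-neutral quantum mechanics \cite{GH}, and before a region of nonunitary evolution \cite{Har94}, the decoherence functional of a pure state has the form
\[
D_Q(\alpha',\alpha)=\langle C_{\alpha'}\psi|Q|C_\alpha\psi\rangle\big/\langle\psi|Q|\psi\rangle ,
\]
where we take $Q\geq0$ to be bounded. In any unitary $3+1$ theory, two classes do not interfere if they are specified by times up to $t$ and put the particle in disjoint sets at $t$. Unless $Q$ is a multiple of the identity, $D_Q$ violates this rule by arbitrarily large amounts in {\it every} region $R$ covered by Theorem 1.

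Indeed, by (\ref{all}), $Q$ fails to commute with some $P_\Delta(t)$ with $\Delta\subset O$ and $t\in I$. Then $P_\Delta(t)Q(1-P_\Delta(t))\ne0$. Its matrix elements between branch vectors specified before $t$ are unbounded, because those vectors are dense.

\item {\it Quantum fields.} Consider a free scalar field of positive mass in any dimension, or a $P(\phi)_2$ model with a spatial cutoff \cite{Simon}. Partition the field histories by the values of finitely many averages $\phi(f,t)$, with real $f\in C_c^\infty$ and $t\in I$. Conclusions (i)--(iii) hold for this theory.

Only steps 2 and 3 need a new argument. Let $u=\phi(f)$ with $\int f^2=1$, and let $\pi(f)$ be the conjugate momentum. On the dense span of coherent vectors made from test functions,
\[
e^{-i\lambda u}He^{i\lambda u}=H+\lambda\pi(f)+\tfrac12\lambda^2 .
\]
For $v$ in this span, $He^{-i\sigma\pi(f)}v$ is continuous in $\sigma$. For the interaction term this holds because coherent vectors are exponentials of Gaussian variables, hence continuous in $L^4$, and the interaction is in $L^4$ \cite{Simon}. Duhamel's inequality, applied to $e^{i\lambda u}e^{-ir\lambda^2/2}e^{-ir\lambda\pi(f)}v$, gives
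\[
\big\|e^{-i\lambda u}e^{-i\tau H}e^{i\lambda u}v-e^{-i\tau\lambda^2/2}e^{-i\tau\lambda\pi(f)}v\big\|=O(\tau)
\]
for bounded $\tau\lambda$. With $\lambda=\kappa/\sqrt\tau$ this is (\ref{lim1}) for $\kappa u$, with $\gamma=\kappa^2$. With $\lambda=\sigma/\tau$ it gives $e^{-i\sigma\pi(f)}\in\Sp_0$. The Weyl operators act irreducibly on Fock space, so $\Sp_0$ contains every operator. Steps 4--7 follow as in case (A), with $P_O=1$. The splicing is done by the value of $\phi(f,t_*)$, whose spectral measure has no atoms.
\end{itemize}

The same method reaches quantum cosmology, where there is no fixed time. Let $X$ be a minisuperspace and $H$ a self-adjoint Wheeler--DeWitt operator of the form (1), independent of $t$. Its metric is indefinite and it is not bounded below, but case (A) allows both. We use a sum over histories of the type in \cite{LesH,HM}, with the initial and final wave functions represented by square integrable functions:

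\begin{enumerate}
\item {\it Fine-grained histories:} Curves in $X$ with a positive lapse, up to reparametrization. Each is a path $x(s)$, $0\le s\le T$, in its own proper time, and $T$ varies from one history to another.

\item {\it Coarse grainings:} Partitions by ranges of $T$ and by configurations at finitely many proper times. These are invariant under reparametrization.

\item {\it Decoherence functional:} Fix a normalized initial $\psi$ and linearly independent final $\chi_1,\dots,\chi_r$ in $L^2(X)$. Let $C_c(T)$ be the class operator of the paths in $c$ with duration $T$, and put
\[
\mathcal A_j(c)=\int_0^\infty dT\,\langle\chi_j|e^{-iHT}C_c(T)|\psi\rangle .
\]
We assume that the amplitude $\mathcal A\in\mathbb C^r$ of the class of all histories converges and is nonzero, and we admit classes whose amplitudes converge. Then
\[
D(\alpha',\alpha)=\sum_j\mathcal A_j(c_{\alpha'})^*\mathcal A_j(c_\alpha)\big/|\mathcal A|^2 .
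\]
\end{enumerate}

\noindent{\bf Theorem 2.} {\it Whatever the constraint and the wave functions, the decoherence matrices of this theory are exactly the positive semidefinite matrices of rank at most $r$ whose entries sum to one.}

\medskip\noindent{\it Proof.} Each $D$ is the Gram matrix of vectors in $\mathbb C^r$ whose sum has norm one, so it has these properties.

For the converse, fix $T_0>0$. The vectors $\tilde\chi_j=\int_{T_0}^{T_0+\delta}e^{iHT}\chi_j\,dT$ are independent for small $\delta$, because $\tilde\chi_j/\delta\to e^{iHT_0}\chi_j$. Take a coarse graining $\{c_\alpha\}$ in $X\times(0,T_0)$. For $\alpha<n$ let $\tilde c_\alpha$ be the histories in $c_\alpha$ with $T_0\le T\le T_0+\delta$, and let $\tilde c_n$ contain all the others. Then
\[
\mathcal A_j(\tilde c_\alpha)=\langle\tilde\chi_j|C_\alpha\psi\rangle,\qquad\alpha<n .
\]
By Theorem 1(i), the arrays so obtained are dense in $\mathbb C^{r(n-1)}$. They also form a convex set. Given two coarse grainings, splice them at a time $t_*<T_0$ later than all the times they use, applying Lyapunov's theorem to the measures $\Delta\mapsto\langle\tilde\chi_j|P_\Delta(t_*)C_\alpha\psi\rangle$ of both. A dense convex subset of a finite-dimensional space is the whole space. Hence any $n$ vectors in $\mathbb C^r$ with sum $\mathcal A$ are the amplitudes of a coarse graining.

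Write the given matrix as the Gram matrix of vectors in $\mathbb C^r$. Their sum has norm one. Rotate and rescale them so that the sum is $\mathcal A$, and the theorem follows. \hfill$\square$

\medskip

These results have limits. The classes constructed are intricate and far from quasiclassical, and we give no bound on the number of times they use. Theorem 1 does not decide which singular matrices occur exactly. It fails on a finite configuration space, where the total absolute amplitude of all paths in a bounded time interval is finite. Theorem 2 concerns minisuperspace, and is not a construction of the sum over all four-geometries.

The conclusions can be collected in a few points:

\begin{itemize}
\item For the particles and fields considered, the restriction to configuration histories loses no alternatives, up to arbitrarily small error. It loses none of the probabilities of any finite decoherent set.

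\item An arbitrarily short time interval suffices. For a particle with a time-independent Hamiltonian that is bounded below, and a locally bounded potential, so does an arbitrarily small spacetime region.

\item When a time exists, the decoherence functional of a pure state determines the Hilbert space, the state and its unitary evolution, up to gauge. A nontrivial final condition rules out a $3+1$ description in every such region.

\item In minisuperspace, reparametrization invariance and decoherence alone place no restriction on probabilities beyond the number of histories that can occur. A wave function of the universe makes predictions only for coarse grainings that are specified on other grounds.
\end{itemize}

\end{document}
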